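# A short proof of local well-posedness for the two-speed stochastic Klein–Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved local well-posedness and Galerkin convergence for two fractional Klein–Gordon equations on $\mathbb T^3$ with distinct speeds, nonlinearity $u_1u_2$ and independent white noises, for dispersion exponents $12/13<\alpha\le1$. We give a short proof in the same range and the same topologies. An interpolation between two elementary bounds replaces the random tensor estimate, and one large sieve inequality replaces all the phase analysis. We also correct one point of the statement: for completely general cutoffs, convergence holds in probability but need not hold almost surely.

## 1. Introduction

Fix distinct speeds $c_1,c_2>0$ and $12/13<\alpha\le1$. Let $\xi_1,\xi_2$ be independent real space-time white noises. On $\mathbb T^3$ we consider
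$$(\partial_t^2+\omega_i(D)^2)u_i=u_1u_2+\xi_i,\qquad (u_i,\partial_tu_i)|_{t=0}=y_i,\qquad \omega_i(n)=(1+c_i^2|n|^{2\alpha})^{1/2}.\tag{1}$$

**Previous results.** The paracontrolled method for such equations is due to Gubinelli, Koch and Oh [GKO], who treated the scalar equation with $\alpha=1$. For (1), the best known result is Zhao's main theorem [Z1, Theorem 2.2], and the proof there is the only one I know. The later papers [Z2, Z3] treat the random operators by the same method.

**What is new.** We keep the decomposition in which the theorem is stated and replace the estimates.

1. *Random operators.* In [Z1] these are bounded by a random tensor estimate in the style of [DNY], using Gram normal forms, decoupling, two noncommutative Khintchine steps and operator-valued chaining. We take a geometric mean of Hölder's inequality and the Hilbert–Schmidt bound. Neither suffices alone, but together they give the whole range of exponents in [Z1]; see (12).
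2. *Oscillation.* In [Z1] there are separate phase analyses for the first Picard iterate, the contraction in the cubic term and the contraction in the operators. Here Lemma 2 gives all three, with no modulation decomposition or integration by parts.
3. *Limits.* We decompose each object by its largest frequency. Crude polynomial bounds then suffice for time increments and cutoff differences.
4. *Fixed point.* The unknowns are the two source terms, and the whole quadratic term is estimated by one Hölder inequality. One contraction covers $\alpha<1$ and $\alpha=1$, with no dual Strichartz estimate and no "localized smallness" hypothesis.

Some ideas are borrowed. Hilbert–Schmidt bounds for random operators go back to Bourgain [B]. Treating part of the operator deterministically and part by second moments appears in [GKO]. Lemma 2 uses Gallagher's proof of the large sieve [G] and bipolar coordinates, which are also used in [Z1].

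No result of [Z1, Z2, Z3] is used. Apart from standard inequalities, we quote only the linear Strichartz estimate (8). Its case $\alpha<1$ is reproved in [Z1], and I do not count citing it as a simplification. The separate theorem of [Z1] on correlated noises is not treated.

**A correction.** Almost sure convergence is claimed in [Z1] for every admissible family of cutoffs. That claim is false, as Section 7 shows. We prove almost sure convergence for a class containing all the "standard localized" families of [Z1], and convergence in probability for every admissible family. A similar distinction is made in [Z3].

## 2. The theorem

**Notation.** All times lie in $[0,1]$. We write $C_TX$ and $L^p_TX$ for spaces on $[0,T]$, omitting $T$ when $T=1$. Put $i'=3-i$ and $\mathcal C^\lambda=B^\lambda_{\infty,\infty}$. A bound by $N^{\theta+}$ means a bound by $N^{\theta+\delta}$ for every $\delta>0$.

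Let $S_iy_i$ be the free solution with data $y_i$, and set
$$K_i(t,n)=\frac{\sin(t\omega_i(n))}{\omega_i(n)},\qquad I_if(t)=\int_0^tK_i(t-s,D)f(s)\,ds,\qquad \widehat\Psi_i(n,t)=\int_0^tK_i(t-u,n)\,d\beta^i_n(u).$$
Here $\beta^i_n=\overline{\beta^i_{-n}}$ are the Fourier Brownian motions of $\xi_i$. With Littlewood–Paley projections $P_N$ and a small fixed $c_0>0$, define
$$f\prec g=g\succ f=\sum_{Q<c_0N}P_Qf\,P_Ng,\qquad f\circ g=fg-f\prec g-f\succ g.$$

**Cutoffs.** A family $\pi_\Lambda=\chi_\Lambda(D)$, $\Lambda\in\mathbb N$, is *admissible* if each $\chi_\Lambda$ has finite support, $|\chi_\Lambda|\le C_{\rm cut}$, $\chi_\Lambda(-n)=\overline{\chi_\Lambda(n)}$, and $\chi_\Lambda\to1$ pointwise. We call it *regular* if also, for some $\eta>0$,
$$|\chi_\Lambda(n)-1|\lesssim\Lambda^{-\eta}\quad\text{for }|n|\le\Lambda^\eta.$$
The standard localized families of [Z1] have $\chi_\Lambda=1$ on $|n|\le\Lambda$, so they are regular.

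The Galerkin system is
$$u_{i,\Lambda}=\pi_\Lambda\Psi_i+S_i\pi_\Lambda y_i+I_i\mathcal N_\Lambda,\qquad \mathcal N_\Lambda=\pi_\Lambda(u_{1,\Lambda}u_{2,\Lambda}).\tag{2}$$
With $\pi=\pi_\Lambda$, its *enhanced datum* $\Xi_\Lambda$ consists of
$$\psi_i=\pi\Psi_i,\quad \Theta=\pi(\psi_1\psi_2),\quad V_i=I_i\Theta,\quad \Gamma_i=V_{i'}\circ\psi_i,\quad \mathcal T_{ij}w=\big(I_i\pi(w\prec\psi_j)\big)\circ\psi_{i'}.\tag{3}$$
The operator $\mathcal T_{ij}$ is called $T^{i;j,i'}$ in [Z1].

**Exponents.** Set
$$a=\tfrac32-\alpha,\qquad \rho=\tfrac72\alpha-3,\qquad \gamma=a-\rho=\tfrac92(1-\alpha),\qquad \mu=3-3\alpha.$$
Then $0<\rho\le\alpha-a\le\frac12\le a$ and $0\le\mu\le\gamma$. We assume only
$$\mu<\sigma<\rho,\qquad \sigma<s_1<\alpha-a,\qquad a<s_2<\alpha-\gamma.\tag{4}$$
Every choice of parameters allowed in [Z1] satisfies (4). Those allowed for $\alpha=1$ also satisfy $s_2<3/4$. Throughout, $\varepsilon>0$ is sufficiently small in terms of the parameters.

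**Norms.** The input space of [Z1] is
$$E_T=\{w\in C_TL^2\cap L^\infty_TB^\sigma_{2,\infty}:\ \partial_tw\in C_TH^{-\alpha-\varepsilon}\cap L_T^\infty B^{\sigma-\alpha}_{2,\infty}\}.$$
Let $\|\Xi\|_T$ be the sum of the norms of
$$\psi_i\in C_T\mathcal C^{-a-\varepsilon},\quad \Theta\in C_T\mathcal C^{-2a-\varepsilon},\quad V_i\in C_T\mathcal C^{\rho-\varepsilon},\quad \partial_tV_i\in C_T\mathcal C^{\rho-\alpha-\varepsilon},\tag{5}$$
together with those of $\Gamma_i\in L^1_TH^{s_2-\alpha}$ and $\mathcal T_{ij}:E_T\to C_TH^{s_2-\alpha}$. Let $\|y\|$ be the norm in $(H^{s_2}\times H^{s_2-\alpha})^2$.

Call $(p,q)\in(2,\infty)^2$ a *Strichartz pair* if $\frac2p+\frac3q\le\frac32$ when $\alpha<1$, or $\frac1p+\frac1q\le\frac12$ when $\alpha=1$. Put $\kappa(p,q)=\frac32-\frac3q-\frac\alpha p$ and
$$\|v\|_{\mathcal S^\lambda_T}=\|v\|_{C_TH^\lambda}+\|\partial_tv\|_{C_TH^{\lambda-\alpha}}+\sum_{(p,q)}\|v\|_{L^p_TW^{\lambda-\kappa(p,q),q}}.$$
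The sum runs over any fixed finite list of Strichartz pairs containing those used below and in [Z1]. We measure $Z=(X_1,X_2,Y_1,Y_2)$ in $\mathcal Z_T=(\mathcal S_T^{s_1})^2\times(\mathcal S_T^{s_2})^2$.

The norms in [Z1] contain further $B_{2,\infty}$ terms. Ours dominate them, since $\mathcal C^\lambda$ and $H^\lambda$ embed in $B^\lambda_{2,\infty}$ and $\sigma<s_1<s_2$.

**The paracontrolled system** is
$$X_i=I_iF,\qquad Y_i=S_iy_i+I_iG,\qquad W_i=V_i+X_i+Y_i,\tag{6}$$
$$F=\sum_jW_{j'}\prec\psi_j,\qquad G=\sum_j\big(\Gamma_j+W_{j'}\succ\psi_j+Y_{j'}\circ\psi_j\big)+\sum_{i,j}\mathcal T_{ij}W_{j'}+W_1W_2.\tag{7}$$
Its cutoff version, marked by a subscript $\Lambda$, has data $(\Xi_\Lambda,\pi_\Lambda y)$ and has $\pi_\Lambda$ applied to both right sides of (7).

**Theorem 1.** *There is a random datum $\Xi$, with $\psi_i=\Psi_i$ and $V_i=I_i\Theta$, that does not depend on the cutoffs and has the following property. For each regular family, almost surely, for every $y$ with $\|y\|<\infty$ there is $T_*>0$ such that for all $T\le T_*$:*

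*(i) $\|\Xi_\Lambda-\Xi\|_T\to0$. The limiting operators are bounded from $E_T$ to $C_TH^{s_2-\alpha}$. They split as $\mathcal T_{ij}=\mathbf 1_{j=i'}\mathcal D_i+\mathcal B_{ij}$, where $\mathcal D_i$ is a deterministic Fourier-diagonal Volterra operator and $\mathcal B_{ij}$ is centered.*

*(ii) The system (6)–(7) has a unique solution $Z\in\mathcal Z_T$. For large $\Lambda$, the solution of (2) exists on $[0,T]$ and equals $\pi_\Lambda\Psi_i+W_{i,\Lambda}$. Moreover $Z_\Lambda\to Z$ in $\mathcal Z_T$.*

*(iii) $\mathcal N_\Lambda=\Theta_\Lambda+F_\Lambda+G_\Lambda$ converges to $\mathcal N=\Theta+F+G$ term by term. The terms of $F_\Lambda$ converge in $L^1_TH^{s_1-\alpha}$ and those of $G_\Lambda$ in $L^1_TH^{s_2-\alpha}$, also after expanding $W=V+X+Y$. If $\alpha=1$ and $s_2<3/4$, the term $\pi_\Lambda[(X_{1,\Lambda}+Y_{1,\Lambda})(X_{2,\Lambda}+Y_{2,\Lambda})]$ also converges in $L_T^{4/3}W^{s_2-1/2,4/3}$. The limit $u_i=\Psi_i+W_i$ satisfies $u_i=\Psi_i+S_iy_i+I_i\mathcal N$.*

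*(iv) The limits $u$ and $\mathcal N$ do not depend on the cutoff family, the subsequence, or the decomposition used to represent them. For $A\ge1$ and $T\le cA^{-2}$, the deterministic map $(\Xi,y)\mapsto Z$ is Lipschitz on $\{\|\Xi\|_T+\|y\|\le A\}$.*

*For an arbitrary admissible family, the same limits hold in probability, and almost surely along a subsequence.*

The localized-smallness classes of [Z1] are bounded by definition, so (iv) covers them.

## 3. Standard tools

**Strichartz estimates.** For a Strichartz pair and a bounded interval $J$,
$$\|e^{\mathrm it|D|^\alpha}f\|_{L^p(J;L^q(\mathbb T^3))}\lesssim\|f\|_{H^{\kappa(p,q)}}.\tag{8}$$
See [D, Theorem 1.2] for $\alpha<1$ and [CDM, Theorem 1] for $\alpha=1$. Since $\omega_i(n)-c_i|n|^\alpha$ is bounded, Duhamel's formula and Minkowski's inequality transfer (8) to $e^{\pm\mathrm it\omega_i(D)}$. Hence, uniformly in $T\le1$,
$$\|S_iy_i+I_if\|_{\mathcal S_T^\lambda}\lesssim\|y_i\|_{H^\lambda\times H^{\lambda-\alpha}}+\|f\|_{L^1_TH^{\lambda-\alpha}}.\tag{9}$$

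**Variance of a quadratic form.** Let $(g_k,h_k)$ be a finite, centered, jointly Gaussian complex family, with the $h_k$ pairwise orthogonal in $L^2(\Omega)$. Then
$$\operatorname{Var}\sum_kg_kh_k\le2\sum_k\mathbb E|g_k|^2\,\mathbb E|h_k|^2.\tag{10}$$
Indeed, in independent real standard Gaussian coordinates the sum is a quadratic form with matrix $B=\sum_k g_k\otimes h_k$. Its variance is $\|B\|_{\rm HS}^2+\langle B,B^{\mathsf T}\rangle\le2\|B\|_{\rm HS}^2$, and the tensors $g_k\otimes h_k$ are orthogonal.

**Suprema.** For random variables, write $A_N=\mathcal O(N^\theta)$ if $\|A_N\|_{L^r(\Omega)}\lesssim_rN^{\theta+}$ for all $r<\infty$.

Let $f_N(z)$ lie in the Wiener chaoses of order at most three, where $z$ ranges over $N^{O(1)}$ copies of a fixed compact subset of $\mathbb R^d$. Suppose the Lipschitz constant of $f_N$ is $\mathcal O(N^C)$. Then
$$\sup_z\|f_N(z)\|_{L^2(\Omega)}\lesssim N^{\theta+}\quad\Longrightarrow\quad\sup_z|f_N(z)|=\mathcal O(N^\theta).\tag{11}$$
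To see this, take a net of mesh $N^{\theta-C}$, which has $N^{O(1)}$ points. Bound the maximum over the net by the $\ell^r$ norm. Then use hypercontractivity, $\|f_N(z)\|_{L^r}\lesssim_r\|f_N(z)\|_{L^2}$ [J, Theorem 5.10], with $r$ large.

The Lipschitz hypothesis holds in every application below. Each $f_N$ is built from modes $|n|\lesssim N$ by sums, products and time integrals, and $\|\widehat\Psi_i(n,\cdot)\|_{C^1}\lesssim\langle n\rangle\max_t|\beta_n^i(t)|$.

## 4. One oscillatory estimate

The next lemma is the only place where $c_1\ne c_2$ is used.

**Lemma 2.** *Let $i\ne j$. Uniformly in $R\ge1$, $n\in\mathbb Z^3$ and $u,v\in\mathbb R$,*
$$\sum_{|k|\le R}\Big|\int_0^1f(s)\sin\big((s-u)\omega_i(k)\big)\sin\big((s-v)\omega_j(n-k)\big)\,ds\Big|^2\lesssim R^{3-\alpha}\|f\|_{L^2}^2.$$

*Proof.* After expanding the sines, it suffices to bound $\sum_{|k|\le R}|g(\phi(k))|^2$, where
$$g(\tau)=\int_0^1f(s)e^{\mathrm is\tau}ds,\qquad \phi(x)=\pm\omega_i(x)\pm\omega_j(n-x).$$
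By the Sobolev inequality on unit intervals and Plancherel's theorem,
$$\sum_{\tau\in\mathbb Z}\max_{[\tau,\tau+1]}|g|^2\lesssim\|g\|_{H^1(\mathbb R)}^2\lesssim\|f\|_{L^2}^2.$$
It remains to show that $O(R^{3-\alpha})$ lattice points $|k|\le R$ have $\phi(k)\in[\tau,\tau+1]$.

By dyadic summation we may assume that $R/2\le|k|\le R$ and that $R$ is large. Since $\phi$ is Lipschitz uniformly in $n$, the unit cubes centered at these points lie in
$$U=\{x\in\mathbb R^3:\ R/4\le|x|\le2R,\ |\phi(x)-\tau|\le C\}.$$
Put $r=|x|$ and $h=|n-x|$. As a radial function, $\omega_i$ has derivative $(1+o(1))\alpha c_ir^{\alpha-1}$. Fix a small $\delta>0$.

Suppose $|n|\le\delta R$. Along each ray from the origin, $h/r$ and $\partial_rh$ are $1+O(\delta)$. Therefore
$$|\partial_r\phi|\ge\alpha r^{\alpha-1}\big(|c_1-c_2|-O(\delta)-o(1)\big)\gtrsim R^{\alpha-1}.$$
Each ray meets $U$ in length $O(R^{1-\alpha})$, so $|U|\lesssim R^{3-\alpha}$.

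Suppose $|n|>\delta R$. Integrating out the angle about the axis $n$ gives the volume element $2\pi rh|n|^{-1}dr\,dh$. On $U$ we have $\big|h-|n|\big|\le2R$. So the density is $O(R)$, and $h$ lies in an interval of length $4R$. For fixed $h$, the variable $r$ lies in an interval of length $O(R^{1-\alpha})$. Again $|U|\lesssim R^{3-\alpha}$. ∎

From now on $b_k$ denotes uniformly bounded deterministic coefficients. They may depend on the other frequencies and on the cutoff, but not on time.

**Corollary 3.** *(a) If $b_k=0$ unless $\max(\langle k\rangle,\langle n-k\rangle)\sim N$, then for deterministic $f$,*
$$\mathbb E\Big|\int_0^1f(s)\sum_kb_k\widehat\Psi_1(k,s)\widehat\Psi_2(n-k,s)\,ds\Big|^2\lesssim N^{3-5\alpha+}\|f\|_{L^2}^2.$$

*(b) If $i\ne j$ and $b_k=0$ unless $\langle k\rangle\sim\langle n-k\rangle\sim N$, then the function*
$$L(s)=\sum_kb_kK_i(t-s,n-k)\,\mathbb E\big[\widehat\Psi_j(-k,s)\widehat\Psi_j(k,t)\big]$$
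*satisfies $\|L\|_{L^2(0,t)}\lesssim N^{-\rho}$.*

*Proof.* (a) By independence and the Itô isometry, the left side equals
$$\int_0^1\!\!\int_0^1\sum_k|b_k|^2\Big|\int_{\max(u,v)}^1f(s)K_1(s-u,k)K_2(s-v,n-k)\,ds\Big|^2du\,dv.$$
Apply Lemma 2 in the smaller of the two frequencies. The terms with $\min(\langle k\rangle,\langle n-k\rangle)\sim R$ contribute $O\big((NR)^{-2\alpha}R^{3-\alpha}\|f\|_{L^2}^2\big)$. Sum over dyadic $R\lesssim N$, using $3-3\alpha\ge0$.

(b) For $s\le t$ the expectation is $\int_0^sK_j(s-u,k)K_j(t-u,k)\,du$. Thus
$$\int_0^tfL\,ds=\int_0^t\sum_kb_kK_j(t-u,k)\int_u^tf(s)K_j(s-u,k)K_i(t-s,n-k)\,ds\,du.$$
Cauchy–Schwarz in $k$ and Lemma 2 bound this by a constant times
$$N^{3/2-\alpha}\cdot N^{-2\alpha}N^{(3-\alpha)/2}\|f\|_{L^2}=N^{-\rho}\|f\|_{L^2}.$$
Duality gives the claim. ∎

## 5. The enhanced datum

**Proposition 4.** *For a regular family, the objects (3) converge almost surely to limits that do not depend on the family. The convergence holds in the spaces (5) with $T=1$, and in the norms of*
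$$\Gamma_i\in C\mathcal C^{-\gamma-\varepsilon},\qquad \mathcal T_{ij}:L^\infty H^{\mu+\varepsilon}\to CH^{-\mu-\varepsilon}.$$

*Proof.* Let $\pi=\chi(D)$, where $\chi$ is one of the $\chi_\Lambda$ or $\chi\equiv1$. We write each object as a dyadic sum of blocks $A_N$ involving only frequencies $O(N)$:

- The blocks of $\psi_i$ are $P_N\psi_i$.
- $\Theta_N$ is the part of $\pi(\psi_1\psi_2)$ whose two input frequencies satisfy $N\le\max(\langle k\rangle,\langle\ell\rangle)<2N$.
- $V_{i,N}=I_i\Theta_N$ and $\Gamma_{i,N}=V_{i',N}\circ\psi_i$.
- For fixed $i,j$, put $\mathcal R_Nw=I_i\pi\sum_{Q<c_0N}(P_Qw\,P_N\psi_j)$ and $\mathcal T_Nw=(\mathcal R_Nw)\circ\psi_{i'}$.

Steps 1 and 2 show that each block has norm $\mathcal O(N^{-\delta})$ in its space, for some $\delta>0$ and uniformly in $\chi$.

**Step 1: the distributions.** Suppose that
$$\mathbb E|\widehat A_N(n,t)|^2\lesssim N^{-\theta+}\langle n\rangle^{-\nu}\quad\text{with }\theta>0.$$
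The law of $A_N$ is translation invariant, so its Fourier coefficients are orthogonal. Hence $\mathbb E|P_MA_N(t,x)|^2\lesssim N^{-\theta+}M^{3-\nu}$, and only $M\lesssim N$ occurs. Applying (11) to $M^\lambda P_MA_N(t,x)$ gives $\|A_N\|_{C\mathcal C^\lambda}=\mathcal O(N^{-\delta})$ whenever $\lambda<(\theta+\nu-3)/2$. It therefore suffices to verify the following table.

| $A_N$ | bound on the second moment of $\widehat A_N(n,t)$ | $(\theta+\nu-3)/2$ |
|---|---|---|
| $P_N\psi_i$ | $N^{-2\alpha}$ | $-a$ |
| $\Theta_N$ | $N^{3-4\alpha}$ | $-2a$ |
| $V_{i,N}$ | $N^{3-5\alpha+}\langle n\rangle^{-2\alpha}$ | $\rho$ |
| $\partial_tV_{i,N}$ | $N^{3-5\alpha+}$ | $\rho-\alpha$ |
| $\Gamma_{i,N}$ | $N^{6-7\alpha+}\langle n\rangle^{-2\alpha}$ | $-\gamma$ |

The first two rows follow from independence and $\mathbb E|\widehat\Psi_i(k,t)|^2\lesssim\langle k\rangle^{-2\alpha}$. In particular, $\|P_N\psi_i\|_{L^\infty_{t,x}}=\mathcal O(N^a)$. The next two rows are Corollary 3(a), with $f(s)=\mathbf 1_{s\le t}K_i(t-s,n)$ and $f(s)=\mathbf 1_{s\le t}\cos((t-s)\omega_i(n))$.

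For the last row, take $i=1$ by symmetry. We have
$$\widehat\Gamma_{1,N}(n,t)=\sum_kb_k\widehat V_{2,N}(n-k,t)\widehat\Psi_1(k,t),\qquad \langle n\rangle\lesssim\langle k\rangle\sim\langle n-k\rangle\lesssim N.$$
Conditionally on $\xi_2$, this is a Gaussian quadratic form. By (10) and the third row, its expected conditional variance is at most a constant times
$$N^{3-5\alpha+}\sum_{\langle k\rangle\gtrsim\langle n\rangle}\langle k\rangle^{-4\alpha}\lesssim N^{3-5\alpha+}\langle n\rangle^{3-4\alpha}\lesssim N^{6-7\alpha+}\langle n\rangle^{-2\alpha}.$$

In the conditional mean, the two frequencies inside $V_{2,N}$ must be $-k$ and $n$, which forces $\langle k\rangle\sim N$. So the conditional mean equals $\int_0^tL(s)\widehat\Psi_2(n,s)\,ds$, with $L$ as in Corollary 3(b). By Cauchy–Schwarz, its second moment is $O(N^{-2\rho}\langle n\rangle^{-2\alpha})$. Since $-2\rho=6-7\alpha$, the table is proved.

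**Step 2: the operators.** Write
$$\widehat{\mathcal T_Nw}(n,t)=\int_0^t\sum_mH_N(n,m;t,s)\widehat w(m,s)\,ds,$$
$$H_N=\sum_kb_kK_i(t-s,n-k)\widehat\Psi_j(n-m-k,s)\widehat\Psi_{i'}(k,t),$$
where $k$, $n-k$ and $n-m-k$ all have size $\sim N$.

The mean of $H_N$ vanishes unless $j=i'$ and $m=n$. In that case it is a function $L(s)$ as in Corollary 3(b). By Cauchy–Schwarz in $s$, the diagonal operator $\mathbb E\mathcal T_N$ has norm $O(N^{-\rho})$ from $L^\infty L^2$ to $CL^2$.

We bound $\mathcal B_N=\mathcal T_N-\mathbb E\mathcal T_N$ from $L^\infty L^2$ to $CL^2$ in two ways.

*Hölder's inequality.* The operator $I_i$ gains $N^{-\alpha}$, and the two noise factors are $\mathcal O(N^a)$ in $L^\infty_{t,x}$. So $\mathcal T_N$, and hence $\mathcal B_N$, has norm $\mathcal O(N^{2a-\alpha})=\mathcal O(N^\mu)$.

*Hilbert–Schmidt.* By (10), $\operatorname{Var}H_N\lesssim N^{3-6\alpha}=N^{2\mu-3}$. By (11),
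$$\sup_{n,m,t,s}|H_N-\mathbb EH_N|=\mathcal O(N^{\mu-3/2}).$$
The matrix of $P_M\mathcal B_NP_Q$ has $O(M^3Q^3)$ entries. Its norm is therefore at most a constant times $(MQ)^{3/2}$ times this supremum.

Combining the two bounds, there is a random $C_N=\mathcal O(N^\mu)$ such that for all dyadic $M,Q$,
$$\|P_M\mathcal B_NP_Q\|_{L^\infty L^2\to CL^2}\le C_N\min\Big(1,\frac{MQ}N\Big)^{3/2}\le C_N\Big(\frac{MQ}N\Big)^{\mu+\varepsilon/2}.\tag{12}$$
Multiply by $(MQ)^{-\mu-\varepsilon}$ and sum over $M$ and $Q$. This gives
$$\|\mathcal B_N\|_{L^\infty H^{\mu+\varepsilon}\to CH^{-\mu-\varepsilon}}=\mathcal O(N^{-\varepsilon/2}).$$

**Step 3: removing the cutoff.** Write $A_N^\chi$ to show the dependence on $\chi$. Define each component of $\Xi$ as the convergent sum $\sum_NA^1_N$. In particular, $\mathbf 1_{j=i'}\mathcal D_i=\sum_N\mathbb E\mathcal T_N^1$ and $\mathcal B_{ij}=\sum_N\mathcal B_N^1$.

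Each block is a polynomial of bounded degree in the values $\chi(n)$, $|n|\le CN$. Its coefficients have norm $\mathcal O(N^C)$. Thus, for some $C\ge1$ and $\delta>0$ independent of $r$,
$$\big(\mathbb E\|A_N^\chi-A_N^1\|^r\big)^{1/r}\lesssim_r\min\Big(N^{-\delta},\ N^C\max_{|n|\le CN}|\chi(n)-1|\Big).$$
For a regular family, use the second bound when $N\le\Lambda^{\eta/(2C)}$ and the first otherwise. The sum over $N$ is $O_r(\Lambda^{-\delta'})$, with $\delta'>0$ independent of $r$. If $r\delta'>1$, the $r$-th moments of the errors are summable in $\Lambda$. So the errors tend to zero almost surely. ∎

The proof is unchanged if factors of $\pi$ are inserted or deleted after the products in (3). Hence all the cutoff conventions of [Z1] give the same $\Xi$.

## 6. Proof of Theorem 1

**Part (i).** The operators $\mathcal T_{ij}$ are causal. By (4), we have $B^\sigma_{2,\infty}\subset H^{\mu+\varepsilon}$, and both $H^{-\mu-\varepsilon}$ and $\mathcal C^{-\gamma-\varepsilon}$ embed in $H^{s_2-\alpha}$. So the norms in Proposition 4 dominate $\|\cdot\|_T$, uniformly in $T\le1$. This proves (i).

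**The fixed point.** We solve for
$$f=(F,G)\in\mathcal F_T:=L^1_TH^{-a-2\varepsilon}\times L^1_TH^{s_2-\alpha}.$$
Given $\zeta=(\Xi,y,f)$, define $X,Y,W$ by (6); they are linear in $\zeta$. Let $\Phi(\zeta)$ be the pair of right sides of (7), and put $\|\zeta\|=\|\Xi\|_T+\|y\|+\|f\|_{\mathcal F_T}$.

Define $q$ by $\frac6q=\frac32+\alpha-s_2$. Then $3<q<4$, and $L^{q/2}\subset H^{s_2-\alpha}$ by Sobolev embedding. There is a Strichartz pair $(p,q)$ with $p\ge4$ and $\kappa(p,q)<\alpha-a$:

- If $\alpha<1$, take $p=4$. Then $\kappa=\frac{3-\alpha}4-\frac{\alpha-s_2}2<\frac{3-\alpha}4-\frac\gamma2=\alpha-a$.
- If $\alpha=1$, take $\frac1p=\frac12-\frac1q$. Then $\kappa=1-\frac2q<\frac12=\alpha-a$.

By (9), $X_i$ is bounded in $\mathcal S_T^{\alpha-a-2\varepsilon}\subset\mathcal S_T^{s_1}$ and $Y_i$ in $\mathcal S_T^{s_2}$. Together with (5), this gives
$$\|Z\|_{\mathcal Z_T}+\|W_i\|_{E_T}+\|W_i\|_{C_TH^{\rho-2\varepsilon}}+\|W_i\|_{L^p_TL^q}\lesssim\|\zeta\|.\tag{13}$$
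The bounds on $W_i$ hold for each of $V_i,X_i,Y_i$ separately.

If $\|\psi\|_{\mathcal C^{-a-\varepsilon}}\le1$, Hölder's inequality on each dyadic block gives
$$\|w\prec\psi\|_{H^{-a-2\varepsilon}}\lesssim\|w\|_{L^2},\qquad \|w\succ\psi\|_{H^{-\gamma-3\varepsilon}}\lesssim\|w\|_{H^{\rho-2\varepsilon}},\qquad \|w\circ\psi\|_{L^2}\lesssim\|w\|_{H^{s_2}}.\tag{14}$$
The last bound uses $s_2>a+\varepsilon$. The last two target spaces embed in $H^{s_2-\alpha}$. The remaining terms of (7) satisfy
$$\|\mathcal T_{ij}w\|_{L^1_TH^{s_2-\alpha}}\le T\|\Xi\|_T\|w\|_{E_T},\qquad \|W_1W_2\|_{L^1_TH^{s_2-\alpha}}\lesssim T^{1/2}\|W_1\|_{L^p_TL^q}\|W_2\|_{L^p_TL^q}.$$
Consequently there is a bilinear map $\mathcal Q$ with
$$\Phi(\zeta)=(0,\Gamma_1+\Gamma_2)+\mathcal Q(\zeta,\zeta),\qquad \|\mathcal Q(\zeta,\tilde\zeta)\|_{\mathcal F_T}\lesssim T^{1/2}\|\zeta\|\|\tilde\zeta\|.\tag{15}$$

Let $\pi$ be $\pi_\Lambda$ or the identity. Its norm on $\mathcal F_T$ is at most $C_{\rm cut}$. Suppose $A\ge1$, $\|\Xi\|_T+\|y\|\le A$ and $T\le cA^{-2}$, with $c$ small. By (15), the map $f\mapsto\pi\Phi(\Xi,y,f)$ is a $\frac12$-contraction of the closed ball of radius $2C_{\rm cut}A$ into its interior. Call its fixed point $f(\Xi,y,\pi)$. Subtracting the equations for two such data gives
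$$\|f(\tilde\Xi,\tilde y,\pi)-f(\Xi,y,1)\|_{\mathcal F_T}\lesssim\|\tilde\Xi-\Xi\|_T+\|\tilde y-y\|+\|(\pi-1)f(\Xi,y,1)\|_{\mathcal F_T}.\tag{16}$$

For the random datum, take
$$A=1+\sup_{T\le1}\|\Xi\|_T+C_{\rm cut}\|y\|,\qquad T_*=cA^{-2}.$$
Put $f=f(\Xi,y,1)$ and, for large $\Lambda$, $f_\Lambda=f(\Xi_\Lambda,\pi_\Lambda y,\pi_\Lambda)$. By dominated convergence, $\pi_\Lambda\to1$ strongly on the data space and on $\mathcal F_T$. Hence (i) and (16) give $f_\Lambda\to f$ in $\mathcal F_T$.

**Part (ii).** By (13) and linearity, $Z_\Lambda\to Z$ in $\mathcal Z_T$.

At finite cutoff all functions are trigonometric polynomials in $x$. Omitting the subscript $\Lambda$, we have $X_i\circ\psi_{i'}=\sum_j\mathcal T_{ij}W_{j'}$. Expanding each product $W_{j'}\psi_j$ into its three Bony parts therefore gives
$$\pi\big[(\psi_1+W_1)(\psi_2+W_2)\big]=\Theta+F+G.$$
So $\psi_i+W_i$ solves (2). It is the only solution, because (2) is a finite system of integral equations with a locally Lipschitz nonlinearity.

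For uniqueness of $Z$, take any solution of (6)–(7) for which the energy parts of the $\mathcal Z_T$ norm are finite. The first bound in (14) gives $F\in L^1_TH^{-a-2\varepsilon}$, so $X_i\in\mathcal S_T^{\alpha-a-2\varepsilon}$. Also $Y_i\in C_TH^{s_2}\subset C_TL^q$, since $s_2>a$. The estimates above then give $(F,G)\in\mathcal F_T$.

The continuous function $t\mapsto\|(F,G)\|_{\mathcal F_t}$ starts at zero. It cannot equal $2C_{\rm cut}A$, because the ball is mapped into its interior. Thus $(F,G)$ lies in the ball and equals $f$.

**Part (iii).** Each term of (7) is a bounded linear or bilinear function of $\zeta$, also after expanding $W$. Since $\pi_\Lambda\to1$ strongly, the terms converge individually in $\mathcal F_T$. The mild equation follows from (6) and $V_i=I_i\Theta$.

It remains to treat the additional norm when $\alpha=1$ and $g:=s_2-\frac12<\frac14$. The cutoffs need not be uniformly bounded on $L^{4/3}$, so we prove convergence in the smaller space $L^2_TH^g$.

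We have $X_i=\sum_j\mathcal R_{ij}W_{j'}$, where $\mathcal R_{ij}=\sum_N\mathcal R_N$ in the notation of Section 5. Explicitly,
$$\mathcal R_NP_Qw(t,x)=\int_0^t\sum_me^{\mathrm im\cdot x}\widehat{P_Qw}(m,s)\Big[\sum_{|k|\sim|m+k|\sim N}b_kK_i(t-s,m+k)\widehat\Psi_j(k,s)e^{\mathrm ik\cdot x}\Big]ds.$$
The bracket has variance $O(N^{-1})$, so by (11) its supremum is $\mathcal O(N^{-1/2})$. Thus $\mathcal R_NP_Q$ has norm $Q^{3/2}\mathcal O(N^{-1/2})$ from $L^\infty L^2$ to $L^\infty L^\infty$. By Hölder's inequality, its norm into $L^\infty L^2$ is $\mathcal O(N^{-1/2})$. Hence its norm into $L^\infty L^4$ is $Q^{3/4}\mathcal O(N^{-1/2})$. Summing over $Q\lesssim N$ gives
$$\|\mathcal R_N\|_{L^\infty H^{1/2-2\varepsilon}\to L^\infty W^{1/4-3\varepsilon,4}}=\mathcal O(N^{-\varepsilon}).$$

By Step 3 of Section 5, the operators $\mathcal R_{ij}$ converge almost surely in this norm. Since $W_\Lambda\to W$ in $C_TH^{1/2-2\varepsilon}$, we get $X_\Lambda\to X$ in $L^\infty_TW^{g,4}$. The Strichartz pair $(4,4)$ gives $Y_\Lambda\to Y$ in $L^4_TW^{g,4}$.

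The fractional Leibniz rule $\|vw\|_{H^g}\lesssim\|v\|_{W^{g,4}}\|w\|_{W^{g,4}}$ (see [BOZ]) now gives convergence of the products in $L^2_TH^g$. On this space $\pi_\Lambda$ is uniformly bounded and tends strongly to $1$. This completes (iii).

**Part (iv).** The limits $u$ and $\mathcal N$ are determined by $(\Xi,y)$, which does not involve the cutoffs. They are also the distributional limits of $u_\Lambda$ and $\mathcal N_\Lambda$, which (2) defines without any decomposition. The Lipschitz bound is (16) with $\pi=1$, combined with (13).

**General admissible families.** Since $\chi_\Lambda\to1$ pointwise, every subsequence has a further subsequence that is regular after renumbering. Along it, all the limits hold almost surely, with the same $\Xi$, $Z$ and $T_*$. The subsequence criterion gives convergence in probability. ∎

## 7. Almost sure convergence can fail for admissible families

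**Proposition 5.** *There is an admissible family such that, almost surely, $(\pi_\Lambda\Psi_1)_\Lambda$ is unbounded in $C_T\mathcal C^{-a-\varepsilon}$ for every $T>0$.*

*Proof.* For dyadic $N$, let $\Sigma_N=\{n:N<|n|\le2N\}$. List the finitely many indicator functions of the sets $\{|n|\le N\}\cup B$ with $B=-B\subset\Sigma_N$. Concatenating these lists gives an admissible family.

Fix a rational $t\in(0,1]$. For each realization, compare $\pi\Psi_1(t)$ for the two choices
$$B=\emptyset\qquad\text{and}\qquad B=\{n\in\Sigma_N:\operatorname{Re}\widehat\Psi_1(n,t)>0\}.$$
The difference has spectrum in $\Sigma_N$, and its value at $x=0$ is $\sum_{n\in\Sigma_N}(\operatorname{Re}\widehat\Psi_1(n,t))_+$.

This sum has mean $\gtrsim_tN^{3-\alpha}$ and variance $O(N^{3-2\alpha})$. By Chebyshev's inequality and Borel–Cantelli, it is almost surely $\gtrsim_tN^{3-\alpha}$ for all large $N$. So the difference has $\mathcal C^{-a-\varepsilon}$ norm $\gtrsim_tN^{3/2-\varepsilon}$, which tends to infinity. ∎

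For this family, (i) fails with probability one. The almost sure statement in [Z1] therefore needs some restriction on the cutoffs.
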